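\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Stability of trace theorems on the sphere by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bez, Jeavons, Ozawa and Sugimoto on the stability of $L^2$ trace inequalities on the sphere. The estimate and all its cases of equality come from expanding a single square, and the constant obtained is optimal. We also show that this constant is always positive, so that the degenerate alternative in their theorem never occurs.
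\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq 2$, let $w:(0,\infty)\to(0,\infty)$ be measurable, and write $\cS_wg$ for the restriction of $w(\sqrt{-\Delta})^{1/2}g$ to the unit sphere. We study the trace inequality
\begin{equation}\label{trace}
\|\cS_wg\|_{L^2(\Sph)}\leq C(w)\|g\|_{L^2(\R^n)},
\end{equation}
in which $C(w)$ is the best constant. The weights $r^{-2s}$ and $(1+r^2)^{-s}$ give the classical trace theorems for $\dot H^s(\R^n)$ and $H^s(\R^n)$. For the first of these, the best constant is due to Ruzhansky--Sugimoto \cite{RS}, and the extremisers to Bez--Machihara--Sugimoto \cite{BMS} and Beckner \cite{Beckner}. Bez--Saito--Sugimoto \cite{BSS} treated general weights with positive Fourier transform.

In the spirit of the results of Bianchi--Egnell \cite{BE} and Chen--Frank--Weth \cite{CFW} for the Sobolev inequality, one may ask for an estimate
\begin{equation}\label{stab}
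C(w)^2\|g\|_{L^2(\R^n)}^2-\|\cS_wg\|_{L^2(\Sph)}^2\geq C\inf_{g_\ast\in M(\cS_w)}\|g-g_\ast\|_{L^2(\R^n)}^2,
\end{equation}
where $M(\cS_w)$ is the set of nonzero functions giving equality in \eqref{trace}. Bez--Jeavons--Ozawa--Sugimoto \cite[Theorem 1]{BJOS} found the best constant in \eqref{stab} and all cases of equality. Our aim is to give a simpler proof of their theorem.

We use the convention $\widehat g(\xi)=\int_{\R^n}g(x)e^{-ix\cdot\xi}\,\dd x$. The setting of \cite{BJOS} is that $C(w)$ is finite and that $\widehat{w(|\cdot|)}$ is defined and positive, at least away from the origin. To make this precise, we call $w$ \emph{admissible} if $C(w)<\infty$ and there is a radial Borel function $\kappa:\R^n\to(0,1]$ such that
\begin{equation}\label{pos}
\frac1{(2\pi)^n}\int_{\R^n}w(|\xi|)\widehat\psi(\xi)\,\dd\xi\geq\int_{\R^n}\kappa(x)\psi(x)\,\dd x
\end{equation}
for all non-negative $\psi\in C_c^\infty(\R^n\setminus\{0\})$. If $\widehat{w(|\cdot|)}$ is a positive function away from the origin, one takes $\kappa=\min\{1,(2\pi)^{-n}\widehat{w(|\cdot|)}\}$ there.

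Put $\nu=\frac{n-2}2$ and, with $J$ the Bessel function of the first kind,
\[
\lambda_k=\int_0^\infty J_{\nu+k}(r)^2rw(r)\,\dd r,\qquad
\lambda_\ast=\sup_{k\geq1}\lambda_k,\qquad
\cK=\{k\geq1:\lambda_k=\lambda_\ast\}.
\]
Let $H_k$ be the space of spherical harmonics of degree $k$, and let $\xi'=\xi/|\xi|$.

\begin{theorem}[Bez--Jeavons--Ozawa--Sugimoto]\label{main}
Let $w$ be admissible. Then $C(w)^2=\lambda_0$, and \eqref{stab} holds for all $g\in L^2(\R^n)$ if and only if $C\leq\lambda_0-\lambda_\ast$. For $C=\lambda_0-\lambda_\ast$, the functions giving equality in \eqref{stab} are exactly those of the form
\begin{equation}\label{equality}
\widehat g(\xi)=\frac{w(|\xi|)^{1/2}}{|\xi|^{\nu}}\Big(cJ_\nu(|\xi|)+\sum_{k\in\cK}Y_k(\xi')J_{\nu+k}(|\xi|)\Big),
\end{equation}
with $c\in\C$ and $Y_k\in H_k$. In particular, the sharp estimate has an extremiser, meaning a case of equality outside $M(\cS_w)\cup\{0\}$, if and only if $\cK\neq\emptyset$.
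\end{theorem}

The series for $\widehat g$ is understood in $L^2(\R^n)$, where it converges precisely when $\sum_{k\in\cK}\|Y_k\|_{L^2(\Sph)}^2<\infty$.

The proof in \cite{BJOS} decomposes $L^2(\R^n)$ into a doubly indexed family of copies of $L^2(0,\infty)$. It computes the trace and the distance to $M(\cS_w)$ in these coordinates, applies the Cauchy--Schwarz inequality in each copy, and then recombines the estimates and their equality conditions. We need no such decomposition. Instead we expand
\[
\|\mu g-\cS_w^\ast\cS_wg\|_{L^2(\R^n)}^2 .
\]
With $\mu=\lambda_0$ this gives the sharp trace inequality, and with $\mu=\lambda_\ast$ it gives the sharp stability estimate. Each time, the vanishing of the square supplies the formula for the extremisers. It is remarked in \cite{BJOS} that approaching \eqref{stab} through the dual inequality and Carlen's theorem \cite{Carlen} appears to lose the finer conclusions of Theorem \ref{main}. Keeping the square is what avoids that loss.

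Both proofs use the positivity hypothesis only through the inequalities $\lambda_k<\lambda_0$ for $k\geq1$. In \cite{BJOS} these are obtained from a Funk--Hecke representation of $\lambda_k$, quoted from \cite{BSS}, and a bound for Legendre polynomials; see Suzuki \cite{Suzuki} for extensions. To be self-contained we include a direct argument, which gives more.

\begin{prop}\label{gap}
If $w$ is admissible, then $\lambda_\ast<\lambda_0$.
\end{prop}

The statement in \cite{BJOS} allows for weights with $\lambda_\ast=\lambda_0$, for which \eqref{stab} would fail for every $C>0$. By Proposition \ref{gap} there are none. The same proposition also settles both classical cases at once.

\begin{cor}\label{classical}
Let $w(r)=r^{-2s}$ with $\frac12<s<\frac n2$, or $w(r)=(1+r^2)^{-s}$ with $s>\frac12$. Then $\cK=\{1\}$, and so the best constant in \eqref{stab} is $\lambda_0-\lambda_1$ and is attained.
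\end{cor}

\begin{remarks}\leavevmode
\begin{itemize}
\item The diagonalisation of $\cS_w\cS_w^\ast$ by spherical harmonics is the method used for \eqref{trace} in \cite{BMS} and \cite{BSS}. For related inequalities whose input is a function on the sphere, sharp stability constants are obtained from spectral gaps by Negro--Oliveira e Silva \cite{NO} and Xu \cite{Xu}.
\item Completing a square to compare an inequality with its dual is a known device, used for the Sobolev inequality by Dolbeault--Jankowiak \cite{DJ}. The point here is to apply it at the second spectral level $\lambda_\ast$ as well as at the top. The splitting into positive and negative parts in the proof of Proposition \ref{gap} comes from Perron--Frobenius theory; compare \cite[Section XIII.12]{ReedSimon}.
\item The identity $\cK=\{1\}$ appears in \cite{BJOS} for the homogeneous weights and for $(1+r^2)^{-1}$. For all the weights in Corollary \ref{classical} it also follows from a monotonicity theorem in \cite{Suzuki}, where the shift from dimension $n$ to $n+2$ that we use is noted too.
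\end{itemize}
\end{remarks}

\emph{Organisation.} Theorem \ref{main} is proved in Section \ref{s-main}, and Proposition \ref{gap} and Corollary \ref{classical} in Section \ref{s-gap}. Section \ref{s-further} is a supplement, in which the $L^q$ stability theorem of \cite{BJOS} is deduced directly from \cite{CFW}.

\section{Completing the square - proof of Theorem \ref{main}}\label{s-main}

We write $\cS=\cS_w$ and $\sigma$ for surface measure. Unlabelled norms and inner products are those of $L^2$. We quote two classical facts \cite[Chapter IV]{SW}: the space $L^2(\Sph)$ is the orthogonal sum of the $H_k$, and
\begin{equation}\label{bochner}
\widehat{Y\dd\sigma}(\xi)=(2\pi)^{n/2}i^{-k}|\xi|^{-\nu}J_{\nu+k}(|\xi|)Y(\xi'),\qquad Y\in H_k.
\end{equation}
By Fourier inversion, the adjoint of $\cS$ is given by
\begin{equation}\label{adjoint}
\widehat{\cS^\ast G}(\xi)=w(|\xi|)^{1/2}\,\widehat{G\dd\sigma}(\xi).
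\end{equation}
Plancherel's theorem and polar coordinates now give $\langle\cS^\ast Y,\cS^\ast Z\rangle=\lambda_k\langle Y,Z\rangle$ for $Y\in H_k$ and $Z\in H_l$. In other words,
\begin{equation}\label{eigen}
\cS\cS^\ast Y=\lambda_kY,\qquad Y\in H_k.
\end{equation}
Note that $0<\lambda_k\leq C(w)^2$.

Let $g\in L^2(\R^n)$ and write $\cS g=\sum_{k\geq0}G_k$ with $G_k\in H_k$. For $\mu>0$, \eqref{eigen} gives
\[
\|\mu g-\cS^\ast\cS g\|^2=\mu^2\|g\|^2-2\mu\|\cS g\|^2+\sum_{k\geq0}\lambda_k\|G_k\|^2,
\]
which we rearrange as
\begin{equation}\label{square}
\mu\big(\mu\|g\|^2-\|\cS g\|^2\big)=\|\mu g-\cS^\ast\cS g\|^2+\sum_{k\geq0}(\mu-\lambda_k)\|G_k\|^2.
\end{equation}

\emph{The trace inequality.} Take $\mu=\lambda_0$ and put $u=\cS^\ast1$. Since $\lambda_k<\lambda_0$ for $k\geq1$ by Proposition \ref{gap}, the right side of \eqref{square} is non-negative. If it vanishes, then $\cS g$ is constant and $g=\lambda_0^{-1}\cS^\ast\cS g\in\C u$. Moreover, $\cS u$ is the constant $\lambda_0$, so the right side is unchanged when a multiple of $u$ is added to $g$; in particular it vanishes on $\C u$. Hence $C(w)^2=\lambda_0$ and $M(\cS)=\C u\setminus\{0\}$, and both sides of \eqref{stab} are invariant under adding multiples of $u$.

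\emph{Stability.} We may therefore assume that $g\perp u$. Then the infimum in \eqref{stab} equals $\|g\|^2$, and \eqref{stab} with $C=\lambda_0-\lambda_\ast$ reads
\[
\lambda_\ast\|g\|^2-\|\cS g\|^2\geq0.
\]
This follows from \eqref{square} with $\mu=\lambda_\ast$, because $\langle\cS g,1\rangle=\langle g,u\rangle=0$ and so $G_0=0$.

\emph{Equality.} Let $H_\cK$ be the closed span of the $H_k$ with $k\in\cK$. If $g\perp u$ gives equality, then \eqref{square} shows that $\cS g\in H_\cK$ and $g=\lambda_\ast^{-1}\cS^\ast\cS g\in\cS^\ast H_\cK$. Conversely, if $g=\cS^\ast Y$ with $Y\in H_\cK$, then $\cS g=\lambda_\ast Y$, so $g\perp u$ and the right side of \eqref{square} vanishes. Thus the cases of equality form the space $\C u\oplus\cS^\ast H_\cK$, which by \eqref{bochner} and \eqref{adjoint} consists of the functions \eqref{equality}. It is larger than $\C u$ exactly when $\cK\neq\emptyset$.

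\emph{Optimality.} Let $k\geq1$ and $g=\cS^\ast Y$, where $Y\in H_k$ is a unit vector. By \eqref{eigen} we have $g\perp u$, $\|g\|^2=\lambda_k$ and $\|\cS g\|^2=\lambda_k^2$. So \eqref{stab} forces $C\leq\lambda_0-\lambda_k$ for every $k\geq1$, that is, $C\leq\lambda_0-\lambda_\ast$. \qed

\section{The spectral gap - proof of Proposition \ref{gap} and Corollary \ref{classical}}\label{s-gap}

Put $T=\cS\cS^\ast$. From Section \ref{s-main} we use only the formulas \eqref{adjoint} and \eqref{eigen}. We first transfer the hypothesis \eqref{pos} to the sphere.

\begin{lemma}\label{offdiag}
If $F,G\in L^2(\Sph)$ are non-negative and $FG=0$, then
\[
\langle TF,G\rangle\geq\iint\kappa(\theta-\omega)F(\theta)G(\omega)\,\dd\sigma(\theta)\dd\sigma(\omega).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $L^2\times L^2$, so by inner regularity we may assume that $F$ and $G$ vanish outside disjoint compact sets. The map $(\theta,\omega)\mapsto\theta-\omega$ is a submersion off the null set $\{\theta=\pm\omega\}$. It therefore sends the measure $F\dd\sigma\otimes G\dd\sigma$ to a measure with a density $\rho\in L^1(\R^n)$, which is non-negative and compactly supported away from the origin. By \eqref{adjoint},
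\[
w(|\cdot|)\widehat\rho=\widehat{\cS^\ast F}\;\overline{\widehat{\cS^\ast G}}\in L^1(\R^n),
\]
so the claim is \eqref{pos} with $\psi=\rho$. Apply \eqref{pos} to standard mollifications of $\rho$ and pass to the limit, using dominated convergence on the left and convergence in $L^1$ on the right.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Choose $m>0$ so small that, for $\theta\in\Sph$, the set $\{\omega\in\Sph:\kappa(\theta-\omega)<m\}$ has measure at most $\frac14|\Sph|$. Since $\kappa$ is radial, this choice does not depend on $\theta$.

Let $k\geq1$ and take a real, nonzero $Y\in H_k$, with positive and negative parts $Y_+$ and $Y_-$. Put $P=\{Y>0\}$ and $N=\{Y\leq0\}$. Since $Y$ has mean zero, after multiplying it by a real constant we may assume that $\sigma(N)\geq\frac12|\Sph|$ and $\int Y_+\,\dd\sigma=1$. By \eqref{eigen} and Lemma \ref{offdiag},
\begin{align*}
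\lambda_0-\lambda_k&=\langle TY_+,1\rangle-\langle TY,\chi_P\rangle
=\langle TY_+,\chi_N\rangle+\langle TY_-,\chi_P\rangle\\
&\geq\int_{\Sph}Y_+(\theta)\int_N\kappa(\theta-\omega)\,\dd\sigma(\omega)\dd\sigma(\theta)\geq\frac m4|\Sph|.
\end{align*}
This bound is independent of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
By the classical trace theorems and the positivity of the Riesz and Bessel kernels, $w$ is admissible in both dimensions $n$ and $n+2$. Passing from $n$ to $n+2$ replaces $\lambda_k$ by $\lambda_{k+1}$. Proposition \ref{gap} in dimension $n+2$ therefore says that $\sup_{k\geq2}\lambda_k<\lambda_1$.
\end{proof}

\section{Further results}\label{s-further}

Now let $w(r)=r^{-2s}$ with $\frac12<s<\frac n2$, and let $q=\frac{2(n-1)}{n-2s}$. Write $C_{\mathrm{Tr}}$ for the norm of $\cS:L^2(\R^n)\to L^q(\Sph)$ and $M_q$ for the corresponding set of extremisers.

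\begin{prop}[{\cite[Theorem 2]{BJOS}}]\label{Lq}
There is $c=c(n,s)>0$ such that
\[
C_{\mathrm{Tr}}^2\|g\|^2-\|\cS g\|_{L^q}^2\geq c\,\dist(g,M_q)^2\qquad\text{for all }g\in L^2(\R^n).
\]
\end{prop}

The proof in \cite{BJOS} reaches this from the stable Sobolev inequality of \cite{CFW} by way of the Hardy--Littlewood--Sobolev inequality, and each of the two steps rests on the duality theorem of \cite{Carlen}. We also rely on \cite{CFW}, where the real difficulty of this result lies, but \eqref{eigen} lets us replace both steps by an orthogonal projection. Zhang--Zhou--Zou \cite{ZZZ} use this type of reduction for traces on linear subspaces.

The Weber--Schafheitlin integral \cite[Section 13.41]{Watson} gives
\[
\lambda_k=2^{1-2s}\frac{\Gamma(2s-1)}{\Gamma(s)^2}\,\frac{\Gamma(k+\frac n2-s)}{\Gamma(k+\frac n2+s-1)}.
\]
Let $\mathcal H$ be the Hilbert space of real functions $G=\sum_kG_k$, $G_k\in H_k$, for which $\|G\|_{\mathcal H}^2=\sum_k\lambda_k^{-1}\|G_k\|^2$ is finite. Up to a constant factor, this is the conformally invariant norm on $H^{s-1/2}(\Sph)$. The main theorem of \cite{CFW}, in the spherical form given in Section 2 there, provides constants $0<\alpha\leq A$ such that
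\begin{equation}\label{cfw}
A\|G\|_{\mathcal H}^2-\|G\|_{L^q}^2\geq\alpha\,\dist_{\mathcal H}(G,\mathcal M)^2,\qquad G\in\mathcal H.
\end{equation}
Here $\mathcal M$ consists of the nonzero real multiples of the functions $(1-z\cdot\theta)^{s-n/2}$ with $|z|<1$, and the left side of \eqref{cfw} vanishes on $\mathcal M$.

\begin{proof}[Proof of Proposition \ref{Lq}]
Put $\delta(g)=A\|g\|^2-\|\cS g\|_{L^q}^2$. We begin with real-valued functions, which $\cS$ and $\cS^\ast$ preserve. By \eqref{eigen}, the formula $EG=\sum_k\lambda_k^{-1}\cS^\ast G_k$ defines an isometry of $\mathcal H$ onto $\overline{\operatorname{ran}\cS^\ast}=(\ker\cS)^\perp$, and $\cS EG=G$. Writing $g=EG+h$ with $\cS h=0$, we obtain from \eqref{cfw} that
\begin{align*}
\delta(g)&=A\|h\|^2+A\|G\|_{\mathcal H}^2-\|G\|_{L^q}^2\\
&\geq\alpha\big(\|h\|^2+\dist_{\mathcal H}(G,\mathcal M)^2\big)=\alpha\,\dist(g,E\mathcal M)^2,
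\end{align*}
and $\delta$ vanishes on $E\mathcal M$. This proves the real case.

Now let $g=g_1+ig_2$ with $g_1,g_2$ real, and put $d_j=\dist(g_j,E\mathcal M)$. The triangle inequality in $L^{q/2}$ gives
\[
\delta(g)\geq\delta(g_1)+\delta(g_2)\geq\alpha(d_1^2+d_2^2).
\]
In particular $C_{\mathrm{Tr}}^2=A$ and $E\mathcal M\subset M_q$. Write $E\mathcal M=M_+\cup(-M_+)$, where the elements of $M_+$ have positive trace. Replacing $g$ by $-g$ interchanges the distances from $g_2$ to $M_+$ and to $-M_+$. By continuity, after multiplying $g$ by a unimodular constant we may assume that both distances equal $d_2$.

For $a,b\in M_+$ we have $0<\cS a\leq\cS(a+b)$. Since $a$ is an extremiser, it follows that
\[
\|a\|\leq\|a+b\|\leq\|g_2-a\|+\|g_2+b\|.
\]
Hence $\|g_2\|\leq2\|g_2-a\|+\|g_2+b\|$, and taking infima gives $\|g_2\|\leq3d_2$. Therefore
\[
\dist(g,M_q)^2\leq d_1^2+\|g_2\|^2\leq9\alpha^{-1}\delta(g).\qedhere
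\]
\end{proof}

\end{document}
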